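\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathscr R}
\newcommand{\sX}{\mathscr X}
\newcommand{\rO}{\mathrm O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CGR}{C_{\mathrm{GR}}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp nonlocal geometric rigidity]{Sharp kernel conditions and optimal constants for nonlocal geometric rigidity}
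\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition on a radial kernel for the nonlocal geometric rigidity inequality to hold on a bounded uniform domain, for every $1\le p<\infty$. In dimension $n\ge2$ the kernel need not be monotone or doubling, and it may be concentrated on a single short bond length. We determine the best constant up to factors depending only on $n$, $p$ and the domain when the kernel is monotone or of short range and the domain is convex, $C^{1,1}$ or polyhedral. On other uniform domains a logarithmic gap remains. On every uniform domain the constant has order exactly $(1-s)^{-1}$ for the fractional kernel and $\delta^{-1}$ for the constant kernel of horizon $\delta$. We also extend the nonlocal Korn inequality for $1<p<\infty$, and the strong $L^2$ convergence of minimizers in the linearization of peridynamics, to general radial kernels.
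\end{abstract}

\maketitle

\section{Introduction}

Let $\sR=\{x\mapsto Qx+b: Q\in\rO(n),\ b\in\R^n\}$ be the set of rigid motions. For $n\ge2$ and an arbitrary map $v:\R^n\to\R^n$, the theorem of Beckman and Quarles \cite{BQ} states that
\begin{equation}\label{eq:BQ}
|v(x)-v(y)|=1\ \text{ whenever }|x-y|=1\qquad\text{if and only if}\qquad v\in\sR .
\end{equation}
The failure of $v$ to preserve the length of the bond from $x$ to $y$ is measured by
\[
d[v](x,y):=|v(y)-v(x)|-|y-x|.
\]
Stored energies in bond-based peridynamics integrate a function of $d[v]$ against a kernel $\rho$. Their coercivity is expressed by the \emph{nonlocal geometric rigidity inequality}
\begin{equation}\label{eq:GR}
\inf_{\psi\in\sR}\int_\Omega\int_\Omega\rho(x-y)|(v-\psi)(y)-(v-\psi)(x)|^p\,dy\,dx\le C\int_\Omega\int_\Omega\rho(x-y)|d[v]|^p\,dy\,dx .
\end{equation}
Scott \cite[Theorem 2.1]{Scott} proved \eqref{eq:GR} on Lipschitz domains for nonincreasing radial kernels satisfying $\rho(r/2)\le q\rho(r)$ near $0$ with $q<2^{n+p}$, and gave a kernel for which it fails. Harutyunyan and Mikayelyan \cite{HM} independently proved it on uniform domains, under quasi-monotonicity, two-sided doubling and two moment conditions.

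Here we find the exact condition. For $n\ge2$ and a radial kernel that gives positive weight to short bonds, \eqref{eq:GR} holds on a bounded uniform domain if and only if
\begin{equation}\label{eq:introcond}
\limsup_{t\to0^+}\ \frac{\int_{|z|<t}|z|^p\rho(z)\,dz}{t^p\int_{t\le|z|<\operatorname{diam}\Omega}\rho(z)\,dz}<\infty .
\end{equation}
Theorem \ref{thm:main} gives the precise statement, with upper and lower bounds for the best constant.

The proof has two parts. The first is an $L^p$ version of \eqref{eq:BQ} with a linear rate: bonds of the single length $r$ control the distance from $v$ to $\sR$ on balls of radius comparable to $r$. Thus we never have to compare the values of $\rho$ at different radii. The second part passes between scales. While the local rigid motions keep the same orientation, the estimate of Friesecke, James and M\"uller does this without loss. A change of orientation is a fold, and it costs energy in proportion to its area. We deduce that both sides of \eqref{eq:GR} can be estimated as if $v$ were a superposition of folds of different depths. Testing with a single fold gives the converse.

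The single-length estimate also applies to the small-load limit of peridynamic energies. Convergence of minimizers was proved in \cite{Scott} for kernels that are mild enough for \eqref{eq:GR} and singular enough for a compact embedding. We show that neither restriction is needed.

\section{Setup and main results}

Throughout, $1\le p<\infty$ and $\Omega\subset\R^n$ is a bounded \emph{uniform} domain. This means that there is $\Lambda\ge1$ such that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $\Lambda|x-y|$ on which every point $\xi$ is within arclength $\Lambda\dist(\xi,\partial\Omega)$ of an endpoint. We call these curves uniform. Bounded Lipschitz domains are uniform. By scaling we assume $\operatorname{diam}\Omega=1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $p$ and $\Omega$. We write $B_R=B(0,R)$ and $\Omega_{z,r}=\Omega\cap B(z,r)$, and $\sigma$ is the uniform probability measure on $\Sph$.

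The infinitesimal rigid motions and the linearized strains are
\[
\sX=\{Sx+b:S^T=-S\},\qquad l[u](x,y)=(u(y)-u(x))\cdot\tfrac{y-x}{|y-x|},\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\]
Define a symmetric measure $\pi_r$ on bonds of length $r$ by $\int f\,d\pi_r=\int_{\Sph}\int_{\R^n}f(x,x+r\theta)\,dx\,d\sigma(\theta)$, and set
\begin{gather*}
\cA_r(u;G)=\int_{G\times G}|u(y)-u(x)|^p\,d\pi_r,\\
\cE_r(v;G)=\int_{G\times G}|d[v]|^p\,d\pi_r,\qquad \cL_r(u;G)=\int_{G\times G}|l[u]|^p\,d\pi_r .
\end{gather*}
We omit $G$ when $G=\Omega$. A \emph{kernel} is a Borel measure $\nu$ on $(0,1)$. We put $\cA_\nu=\int\cA_r\,d\nu(r)$ and define $\cE_\nu$, $\cL_\nu$ likewise. A radial function $\rho\ge0$ corresponds to $d\nu=|\Sph|r^{n-1}\rho(r)\,dr$. Let $\CGR(\nu)\in[0,\infty]$ be the best constant in
\[
\inf_{\psi\in\sR}\cA_\nu(v-\psi)\le\CGR(\nu)\,\cE_\nu(v),\qquad v\in L^p(\Omega;\R^n),
\]
which is \eqref{eq:GR} in this notation.

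For $n\ge2$ let $\ell=\ell(n,p,\Lambda)>0$ be the length given by Proposition \ref{prop:local}, and for $n=1$ let $\ell=1$. Our standing assumption is
\begin{equation}\label{K}
\int r^p\,d\nu<\infty,\qquad \nu((0,\ell])>0,\qquad\text{and, if $n=1$, $\nu$ has a nonincreasing density.}\tag{K}
\end{equation}
The second condition holds for every $\rho$ that does not vanish a.e.\ near the origin. Define
\[
\Phi_q(t)=\int\min\{r,t\}^q\,d\nu(r),\qquad k(t)=\frac{t\,\Phi_p(t)}{\Phi_{p+1}(t)},\qquad K(\nu)=\sup_{0<t\le1}k(t)\in[1,\infty].
\]
Long bonds enter through the finite factor
\[
T(\nu)=\int r^{p+1}\,d\nu\Big/\int_{(0,\ell]}r^{p+1}\,d\nu .
\]
It equals $1$ if $\nu$ is supported in $(0,\ell]$. For every nonincreasing $\rho$ it is at most $\ell^{-n-p-1}$, because $\rho(r)\le\rho(\ell r)$.

\begin{theorem}\label{thm:main}
Let $\nu$ satisfy \eqref{K}. Then $\CGR(\nu)<\infty$ if and only if $K(\nu)<\infty$, and this is equivalent to
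\begin{equation}\label{eq:cond}
\limsup_{t\to0^+}\frac{\int_{(0,t)}r^p\,d\nu}{t^p\,\nu([t,1))}<\infty .
\end{equation}
More precisely, the following hold with constants independent of $\nu$.
\begin{enumerate}
\item[(i)] Let $v\in L^p(\Omega;\R^n)$ and let $\psi\in\sR$ minimize $\|v-\psi\|_{L^p(\Omega)}$. If $K(\nu)<\infty$, then
\begin{equation}\label{eq:upper}
\cA_\nu(v-\psi)\le C\,T(\nu)K(\nu)\,\cE_\nu(v).
\end{equation}
Whether or not $K(\nu)$ is finite,
\begin{equation}\label{eq:poinc}
\Phi_{p+1}(1)\,\|v-\psi\|_{L^p(\Omega)}^p\le C\,T(\nu)\,\cE_\nu(v).
\end{equation}
\item[(ii)] We have $\CGR(\nu)\ge c\,k(1)$ and $\CGR(\nu)\ge cK(\nu)/(1+\log K(\nu))$, the last quotient being read as $\infty$ when $K(\nu)=\infty$.
\item[(iii)] If $\Omega$ is convex, of class $C^{1,1}$, or polyhedral, then $\CGR(\nu)\ge cK(\nu)$.
\end{enumerate}
\end{theorem}

For the kernels most used in practice, the bounds match on every uniform domain.

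\begin{corollary}\label{cor:rates}
The following hold with implied constants depending only on $n$, $p$ and $\Omega$.
\begin{enumerate}
\item[(a)] If $\rho(z)=|z|^{-n-sp}$ with $0<s<1$, then $\CGR\asymp(1-s)^{-1}$.
\item[(b)] If $\rho=\one_{B_\delta}$ with $0<\delta\le1$, then $\CGR\asymp\delta^{-1}$.
\item[(c)] If $n\ge2$ and $\nu$ is the Dirac mass at $\delta\in(0,\ell]$, then $\CGR\asymp\delta^{-1}$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not know whether the logarithm in (ii) can be removed for all uniform domains. Some additional hypothesis is needed when $n=1$: if $v(x)=\pm x$ with a $\delta$-periodic choice of sign, then $\cE_\delta(v)=0$.
\end{remark}

For the linearization result take $p=2$. Let $\omega\subset\Omega$ be a nonempty Lipschitz domain, let $g:\Omega\to\R^n$ be Lipschitz, and let $f\in L^2(\Omega;\R^n)$. Let $W:[-1,\infty)\to[0,\infty)$ be a Borel function with $W(s)\ge c_0s^2$ for all $s$ and $W(s)=\frac\mu2s^2+o(s^2)$ at $s=0$, where $c_0,\mu>0$ and $W(0)=0$. On
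\[
\cS_g=\{u\in L^2(\Omega;\R^n):\cA_\nu(u)<\infty,\ u=g\text{ a.e.\ on }\omega\}
\]
consider the energies
\begin{align*}
\cF_\eps(u)&=\frac1{\eps^2}\int_\Omega\int_\Omega\rho(x-y)|x-y|^2\,W\Big(\frac{d[\id+\eps u](x,y)}{|x-y|}\Big)\,dy\,dx-\int_\Omega f\cdot u\,dx,\\
\cF(u)&=\frac\mu2\cL_\nu(u)-\int_\Omega f\cdot u\,dx .
\end{align*}

\begin{theorem}\label{thm:lin}
Let $n\ge2$, and let $\nu$ satisfy \eqref{K} and come from a radial function $\rho$. Then $\cF$ has a unique minimizer $u_0$ in $\cS_g$, and $m_\eps:=\inf_{\cS_g}\cF_\eps\to\cF(u_0)$ as $\eps\to0^+$. If $u_\eps\in\cS_g$ and $\cF_\eps(u_\eps)=m_\eps+o(1)$, then $u_\eps\to u_0$ strongly in $L^2(\Omega;\R^n)$.
\end{theorem}

For $n\ge2$ this removes the monotonicity, doubling and compactness hypotheses of \cite[Theorem 2.2]{Scott}. It covers integrable kernels, for which weak convergence is announced in \cite{Scott}. The proof uses the following Korn inequality, which, unlike \eqref{eq:GR}, does not require \eqref{eq:cond}.

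\begin{theorem}\label{thm:korn}
Let $n\ge2$ and $1<p<\infty$, and let $\nu$ satisfy \eqref{K}. If $u\in L^p(\Omega;\R^n)$ and $a\in\sX$ minimizes $\|u-a\|_{L^p(\Omega)}$, then
\[
\Phi_p(1)\,\|u-a\|_{L^p(\Omega)}^p+\cA_\nu(u-a)\le C\,T(\nu)\,\cL_\nu(u).
\]
\end{theorem}

\subsection{Local and nonlocal rigidity estimates}

The closest earlier results are \cite{Scott} and \cite{HM}; the latter rests on a reduction to cubes due to Harutyunyan \cite{H}. Their kernels satisfy \eqref{eq:cond}, and the inclusion is strict even among nonincreasing kernels (Section \ref{sec:examples}). For the fractional kernel, \cite[Section 5.1]{Scott} shows that the constant must blow up as $s\to1$ and states the upper bound $C(1-s)^{-1}$ without a derivation. Tracking constants through the H\"older step of the proof there gives $(1-s)^{-p}$, which is also the rate in \cite[Theorem 2.1]{H}. Corollary \ref{cor:rates}(a) proves the stated rate and shows that it is optimal.

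The fractional Korn inequality was proved on uniform domains in \cite{ADDLO}, and on Lipschitz domains with a constant uniform in $s$ by Mengesha and Scott \cite{MS}. Versions for monotone doubling kernels are in \cite{Scott,HM}. Theorem \ref{thm:korn} extends these for $1<p<\infty$. It says nothing about the endpoint exponents treated in \cite{MS,Scott,HM}.

Several of our tools are borrowed. Lemma \ref{lem:prop} is a spherical version of \cite[Lemma 3.4]{Scott}, and the gluing and dyadic telescoping of local rigid motions also come from that paper. Lemma \ref{lem:kohn} is a variant of an argument of Kohn \cite{Kohn}, as used in \cite{Scott}. Finite configurations on which exact unit distances force a given distance approximately were constructed by Tyszka \cite{Tyszka}. With all bond lengths available, a Fredholm argument for the linear estimate appears in \cite{MS}, and linearization about the nearest rigid motion appears in \cite{HM}. Selecting one of two wells by a second-gradient term is standard in the theory of phase transitions \cite{CS,CC}. The representation of quasi-concave functions comes from interpolation theory \cite{BL}. Section \ref{sec:lin} follows the general scheme of \cite{DNP,Scott}.

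Section \ref{sec:rig} proves Theorem \ref{thm:main}(i), and Section \ref{sec:lin} proves Theorem \ref{thm:lin}. Section \ref{sec:further}, which does not depend on Section \ref{sec:lin}, contains the lower bounds, the examples and the proof of Theorem \ref{thm:korn}.

\section{The geometric rigidity estimate}\label{sec:rig}

We first collect facts about $\Omega$. Following a uniform curve for a length $r/6$ towards a point at distance more than $1/3$, one finds $\kappa=\kappa(\Lambda)\in(0,\frac12]$ such that
\begin{equation}\label{eq:cork}
\Omega_{z,r}\text{ contains a ball of radius }\kappa r\qquad\text{for all }z\in\overline\Omega,\ 0<r\le1 .
\end{equation}
For $z\in\Omega$, join each point of $\Omega_{z,3r}$ to the center of this ball by a uniform curve. Let $U_{z,r}$ be the union of the balls $B(\xi,\min\{r,\dist(\xi,\partial\Omega)\})$ with $\xi$ on these curves. The curves have length at most $4\Lambda r$, and the radius attached to $\xi$ is at least $c$ times the length already travelled. Hence
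\[
\Omega_{z,3r}\subset U_{z,r}\subset\Omega_{z,Cr},\qquad U_{z,1}=\Omega,
\]
and $U_{z,r}$ is a John domain with constant depending only on $\Lambda$. Indeed, from a point of one of the balls one goes straight to its center and then follows the curve.

We use the following chaining theorem \cite{IN,Chua}. If $U$ is a John domain, $1\le q<\infty$, and $\inf_c\|F-c\|_{L^q(D)}\le\|H\|_{L^q(D)}$ for every cube $D\subset U$, then $\inf_c\|F-c\|_{L^q(U)}\le C\|H\|_{L^q(U)}$. The infima are over constants, and $C$ depends only on $n$, $q$ and the John constant. Apply this to the Poincar\'e, Friesecke--James--M\"uller and Korn inequalities on cubes (see \cite{FJM}, and \cite[Section 2.4]{CS} for $p\ne2$). With $U=U_{z,r}$ and $\rO_\pm=\{Q\in\rO(n):\det Q=\pm1\}$ we obtain
\begin{align}
\inf_c\|F-c\|_{L^q(U)}&\le Cr\|\nabla F\|_{L^q(U)},&&q\in\{1,p\},\label{eq:P}\\
\min_{Q\in\rO_\pm}\|\nabla w-Q\|_{L^p(U)}&\le C\|\dist(\nabla w,\rO_\pm)\|_{L^p(U)},&&p>1,\label{eq:FJM}\\
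\min_{S^T=-S}\|\nabla w-S\|_{L^p(U)}&\le C\|e(w)\|_{L^p(U)},&&p>1.\label{eq:Korn}
\end{align}
In the last two lines, the constant matrix given by the chaining theorem has been projected onto $\rO_\pm$ or onto the skew matrices.

Two further estimates hold for $0<r\le1$, with norms taken over $\Omega$:
\begin{gather}
\|\nabla w\|_p\le C\big(r^{-1}\|w\|_p+r\|\nabla^2w\|_p\big),\label{eq:interp}\\
\cA_r(w)\le C\min\{\|w\|_p^p,\ r^p\|\nabla w\|_p^p\}.\label{eq:diff}
\end{gather}
For \eqref{eq:interp}, approximate $w$ on $U=U_{z,r}$ by an affine map $P$, using \eqref{eq:P} twice. By \eqref{eq:cork} we have $r\|\nabla P\|_{L^p(U)}\le C\|P\|_{L^p(U)}$. Now sum over $z$ in a maximal $r$-separated set $Z_r\subset\Omega$. Estimate \eqref{eq:diff} follows from \eqref{eq:P} and Jones' theorem \cite{Jones} that uniform domains are $W^{1,p}$-extension domains.

\subsection{Rigidity from a single bond length}

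In this subsection $n\ge2$, except in Lemma \ref{lem:kohn}.

\begin{lemma}\label{lem:prop}
Let $\alpha>0$. There is $C=C(n,p,\alpha)$ such that, for all $a\in\R^n$ and $\Sigma\subset\Sph$ with $\sigma(\Sigma)\ge\alpha$,
\begin{equation}\label{eq:tri}
|a|\le C\int_\Sigma\big||\theta-a|-1\big|\,d\sigma(\theta),\qquad |a|\le C\int_\Sigma|a\cdot\theta|\,d\sigma(\theta).
\end{equation}
Moreover, if $G\subset G'$ and $\sigma\{\theta:x+\theta\in G\}\ge\alpha$ for all $x\in G'\setminus G$, then for every $\psi\in\sR$
\[
\|v-\psi\|^p_{L^p(G')}\le C\big(\|v-\psi\|^p_{L^p(G)}+\cE_1(v;G')\big),\qquad
\|u\|^p_{L^p(G')}\le C\big(\|u\|^p_{L^p(G)}+\cL_1(u;G')\big).
\]
\end{lemma}

\begin{proof}
Since $n\ge2$, there is $\epsilon>0$ with $\sigma\{\theta:|\xi\cdot\theta-s|<\epsilon\}\le\alpha/2$ for all $\xi\in\Sph$ and $s\in\R$. This gives the second inequality in \eqref{eq:tri}. For $a=|a|\xi$ we have
\[
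\big||\theta-a|-1\big|=\frac{\big||a|^2-2a\cdot\theta\big|}{|\theta-a|+1}\ge\frac{2|a|}{|a|+2}\,\Big|\xi\cdot\theta-\frac{|a|}2\Big| .
\]
If $|a|\ge4$, this is at least $|a|/3$. If $|a|\le4$, it is at least $\epsilon|a|/3$ outside a set of measure $\alpha/2$. The first inequality follows.

Composing with $\psi^{-1}$, we may assume $\psi=\id$. With $u=v-\id$,
\begin{equation}\label{eq:tri2}
\big||\theta-u(x)|-1\big|\le|d[v](x,x+\theta)|+|u(x+\theta)| .
\end{equation}
Similarly, $|u(x)\cdot\theta|\le|l[u](x,x+\theta)|+|u(x+\theta)|$ for any $u$. Apply \eqref{eq:tri} with $a=u(x)$ and $\Sigma=\{\theta:x+\theta\in G\}$, take $p$-th powers, and integrate over $G'\setminus G$.
\end{proof}

\begin{lemma}\label{lem:linear}
For all $u\in L^p(B_5;\R^n)$ we have $\min_{a\in\sX}\|u-a\|^p_{L^p(B_5)}\le C\cL_1(u;B_5)$.
\end{lemma}

\begin{proof}
If $|x|\ge1$ and $|\theta+x/|x||<\frac12$, then $|x+\theta|<|x|-\frac12$. Four applications of Lemma \ref{lem:prop} therefore give
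\begin{equation}\label{eq:35}
\|u\|^p_{L^p(B_5)}\le C\big(\|u\|^p_{L^p(B_3)}+\cL_1(u;B_5)\big).
\end{equation}

\emph{Step 1: if $\cL_1(u;B_5)=0$, then $u\in\sX$.} By \eqref{eq:35} it suffices to show that $e(u)=0$ in $B_3$. After mollifying, we may assume that $u$ is smooth and that $\theta\cdot(u(x+\theta)-u(x))=0$ for all $x\in B_3$ and $\theta\in\Sph$. Let $\xi\perp\theta$ be a unit vector and put $X=\nabla u(x)$. Differentiating in the direction $\xi$, once in $\theta$ and once in $x$, and subtracting, we get $\xi\cdot(u(x+\theta)-u(x))=-\theta\cdot X\xi$. Hence
\[
u(x+\theta)=u(x)-X^T\theta+(\theta\cdot X\theta)\theta .
\]
Differentiate this in the same two ways and take the $\xi$-component. The left sides agree, so
\[
2\,\xi\cdot X\xi-\theta\cdot X\theta=\theta\cdot\partial_\xi^2u(x).
\]
Replacing $\theta$ by $-\theta$ shows that both sides vanish. Exchanging $\xi$ and $\theta$ then gives $\theta\cdot X\theta=0$.

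\emph{Step 2: compactness.} Put $\mathcal Mu(x)=n\int(\theta\cdot u(x+\theta))\theta\,d\sigma(\theta)$. On $B_4$ we have $\mathcal Mu(x)-u(x)=n\int l[u](x,x+\theta)\theta\,d\sigma(\theta)$, so
\begin{equation}\label{eq:M2}
\|\mathcal M^2u-u\|^p_{L^p(B_3)}\le C\cL_1(u;B_5).
\end{equation}
The operator $\mathcal M^2$ is convolution with a matrix-valued measure dominated by $n^2\,\sigma*\sigma$. The measure $\sigma*\sigma$ is absolutely continuous, because it is rotation invariant and $|\theta+\theta'|^2=2+2\theta\cdot\theta'$ has an absolutely continuous law. Thus $\mathcal M^2$ has an $L^1$ kernel and is compact from $L^p(B_5)$ to $L^p(B_3)$.

If the lemma were false, there would be $u_j$ with $\|u_j\|_{L^p(B_5)}=\dist(u_j,\sX)=1$ and $\cL_1(u_j;B_5)\to0$. By \eqref{eq:M2} a subsequence converges in $L^p(B_3)$. By \eqref{eq:35}, applied to differences, it converges in $L^p(B_5)$. The limit contradicts Step 1.
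\end{proof}

The next lemma recovers all bond lengths from unit bonds, up to a tolerance.

\begin{lemma}\label{lem:BQ}
For each $\eta\in(0,1)$ there are $M_\eta\ge5$ and $C_\eta$ such that, for all $v\in L^p(B_{M_\eta};\R^n)$,
\[
\int_{B_5}\int_{B_5}(|d[v]|-\eta)_+^p\,dy\,dx\le C_\eta\,\cE_1(v;B_{M_\eta}).
\]
\end{lemma}

\begin{proof}
For a finite set $\Gamma$ of pairs $(a,b)$ with $|a-b|=1$ and a map $F:\R^n\to\R^n$, write $D_\Gamma(F)=\sum_{\Gamma}|d[F](a,b)|$. We claim that for $t,h>0$ there are $\Gamma$ and $C'$ such that
\begin{equation}\label{eq:frame}
|d[F](0,te_1)|\le h+C'D_\Gamma(F)\qquad\text{for every map }F .
\end{equation}

First, there are $\Gamma$ and $\epsilon>0$ such that $D_\Gamma(F)\le\epsilon$ implies $|d[F](0,te_1)|\le h$. Otherwise we could choose a counterexample $F_{\Gamma,\epsilon}$ with $F_{\Gamma,\epsilon}(0)=0$ for each $(\Gamma,\epsilon)$. These form a net as $\Gamma$ increases and $\epsilon$ decreases. Each $x$ is joined to $0$ by a finite chain of unit steps, so $F_{\Gamma,\epsilon}(x)$ is eventually bounded. By Tychonoff's theorem a subnet converges pointwise to a map $F:\R^n\to\R^n$. This map preserves unit distances and has $|d[F](0,te_1)|\ge h$, contradicting \eqref{eq:BQ}.

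Enlarge $\Gamma$ to contain a chain of $j$ distinct unit steps from $0$ to $te_1$. If $D_\Gamma(F)>\epsilon$, then
\[
|d[F](0,te_1)|\le t+j+D_\Gamma(F)\le\big(1+(t+j)/\epsilon\big)D_\Gamma(F).
\]
This proves \eqref{eq:frame}. A congruent copy of $\Gamma$ serves for any pair of points at distance $t$.

Now take $h=\eta/6$ and $t\in(0,10]$. Let $P=\lfloor t/h\rfloor he_1$ and choose $P'$ with $|P-P'|=|P'-te_1|=h$. Then
\[
|d[F](0,te_1)|\le|d[F](0,P)|+|d[F](P,P')|+|d[F](P',te_1)|+3h .
\]
Only finitely many lengths occur on the right. So \eqref{eq:frame} gives $|d[F](0,te_1)|\le\eta+C_\eta D_{\Gamma_t}(F)$, where $\Gamma_t$ has at most $C_\eta$ pairs, all lying in a ball $B_{M_\eta-5}$ independent of $t$.

Extend $v$ by zero and apply this to $F=v(x+Q\,\cdot\,)$. Integrate over $x\in B_5$ and over $Q\in\rO(n)$ with Haar measure. Since $Q(b-a)$ is uniformly distributed on $\Sph$, each pair $(a,b)\in\Gamma_t$ contributes at most $\cE_1(v;B_{M_\eta})$. Thus
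\[
\int_{\Sph}\int_{B_5}(|d[v](x,x+t\theta)|-\eta)_+^p\,dx\,d\sigma(\theta)\le C_\eta\,\cE_1(v;B_{M_\eta}).
\]
Multiply by $t^{n-1}$ and integrate over $(0,10]$.
\end{proof}

\begin{lemma}\label{lem:kohn}
Let $n\ge1$, $\eta\ge0$ and $v\in L^p(B_5;\R^n)$. There is $\psi\in\sR$ such that, with $C=C(n,p)$,
\[
\int_{B_5}(|v-\psi|-C\eta)_+^p\,dx\le C\int_{B_5}\int_{B_5}(|d[v]|-\eta)_+^p\,dy\,dx .
\]
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots,x_n$ lie within $1/(8n)$ of $0,e_1,\dots,e_n$, and put $\Delta=\max_{i,j}|d[v](x_i,x_j)|$. Define the matrix $X$ by $X(x_i-x_0)=v(x_i)-v(x_0)$. If $\Delta\le1$, polarization gives $|X^TX-I|\le C\Delta$. If $\Delta>1$, then $|X|\le C\Delta$. In both cases $\dist(X,\rO(n))\le C\Delta$, so some $\psi\in\sR$ satisfies $|v(x_i)-\psi(x_i)|\le C\Delta$ for all $i$.

For $x\in B_5$ put $y=\psi^{-1}(v(x))$ and $\Delta'=\max_i\big||y-x_i|-|x-x_i|\big|$. Then $|y-x|\le C\Delta'$. This is clear if $\Delta'\ge1$. If $\Delta'<1$, then $\big||y-x_i|^2-|x-x_i|^2\big|\le C\Delta'$, and subtracting the case $i=0$ gives $|(y-x)\cdot(x_i-x_0)|\le C\Delta'$ for all $i$. Writing $\gamma=(|d[v]|-\eta)_+$, we conclude that
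\[
|v(x)-\psi(x)|\le C\Big(\eta+\sum_{i<j}\gamma(x_i,x_j)+\sum_i\gamma(x_i,x)\Big).
\]
By averaging, the $x_i$ can be chosen so that $\sum_{i<j}\gamma(x_i,x_j)^p+\sum_i\int_{B_5}\gamma(x_i,x)^p\,dx\le C\iint\gamma^p$.
\end{proof}

The tolerance can now be absorbed by means of the linear estimate.

\begin{proposition}\label{prop:BQ}
There are $M\ge5$ and $C$, depending only on $n$ and $p$, such that
\[
\min_{\psi\in\sR}\|v-\psi\|^p_{L^p(B_5)}\le C\,\cE_1(v;B_M)\qquad\text{for all }v\in L^p(B_M;\R^n).
\]
\end{proposition}

\begin{proof}
Norms are in $L^p(B_5)$, and constants without the subscript $\eta$ do not depend on the small number $\eta$, which is chosen last. We may assume that the minimum is attained at $\id$. Put $u=v-\id$, $N=\|u\|$ and $E=\cE_1(v;B_{M_\eta})^{1/p}$.

Lemmas \ref{lem:BQ} and \ref{lem:kohn} give $\psi_1\in\sR$ with $\|(|v-\psi_1|-C\eta)_+\|\le C_\eta E$. Hence $N\le\|v-\psi_1\|\le C\eta+C_\eta E$, and we are done if $C_\eta E\ge\eta$. Otherwise $N\le\|v-\psi_1\|\le C\eta$. The affine map $\psi_1-\id$ is then bounded by $C\eta$ on $B_5$, so
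\[
\|(|u|-C_1\eta)_+\|\le C_\eta E .
\]

Let $q(s)=\min\{s,s^2\}$. For $\theta\in\Sph$, $a\in\R^n$, $s,s'\ge0$ and $0<\lambda\le1$,
\[
\big||\theta+a|-1-\theta\cdot a\big|\le2q(|a|),\qquad q(s+s')\le4q(s)+4q(s'),\qquad q(s)\le\lambda s+(s-\lambda)_+ .
\]
Taking $a=u(x+\theta)-u(x)$ and $\lambda=C_1\eta$, we find
\[
\cL_1(u;B_5)^{1/p}\le E+C\|q(|u|)\|\le C\eta N+C_\eta E .
\]
Let $Sx+b$ be a best approximation of $u$ in $\sX$. Then $|S|\le CN$, so $|e^S-I-S|\le CN^2\le C\eta N$. Since $e^Sx+b\in\sR$, Lemma \ref{lem:linear} gives
\[
N\le\|v-e^Sx-b\|\le\|u-Sx-b\|+C\eta N\le C\eta N+C_\eta E .
\]
Choose $\eta$ with $C\eta\le\frac12$ and $C_1\eta\le1$, and set $M=M_\eta$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\ell=\kappa/M$. For $z\in\Omega$, $0<r\le\ell$ and $u,v\in L^p(\Omega;\R^n)$,
\[
\min_{\psi\in\sR}\|v-\psi\|^p_{L^p(\Omega_{z,3r})}\le C\cE_r(v;\Omega_{z,Cr}),\qquad
\min_{a\in\sX}\|u-a\|^p_{L^p(\Omega_{z,3r})}\le C\cL_r(u;\Omega_{z,Cr}).
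\]
\end{proposition}

\begin{proof}
Dilate so that $r=1$; this does not change $\Lambda$. By \eqref{eq:cork} there is a ball $B(y,M)\subset\Omega_{z,M/\kappa}$. Proposition \ref{prop:BQ} and Lemma \ref{lem:linear} give the two estimates with $G_0=B(y,5)$ on the left. We propagate them to $\Omega_{z,3}$.

Let $N=\lceil\Lambda(3+M/\kappa)\rceil$, $\epsilon_j=2^{-j}/\Lambda$ and $\alpha=\sigma\{\theta:|\theta-e_1|<\epsilon_N\}$. Define
\[
G_{j+1}=G_j\cup\big\{x'\in\Omega:\sigma\{\theta:x'+\theta\in G_j\}\ge\alpha\big\}.
\]
Then $G_N\subset\Omega_{y,5+N}$. By $N$ applications of Lemma \ref{lem:prop}, it suffices to prove that $\Omega_{z,3}\subset G_N$.

Join $x_0\in\Omega_{z,3}$ to $y$ by a uniform curve. As long as $|x_i-y|\ge3$, let $x_{i+1}$ be the first later point of the curve with $|x_{i+1}-x_i|=1$. This stops at some $m\le N$ with $|x_m-y|<3$. For $1\le i\le m$ the point $x_i$ is at arclength at least $1$ from both ends, so $B(x_i,\epsilon_0)\subset\Omega$.

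We claim that $\Omega\cap B(x_{m-j},\epsilon_j)\subset G_j$ for $0\le j\le m$. This is clear for $j=0$. Suppose it holds for some $j<m$. If $x'\in B(x_{m-j-1},\epsilon_{j+1})$ and $|\theta-(x_{m-j}-x_{m-j-1})|<\epsilon_{j+1}$, then $x'+\theta\in B(x_{m-j},\epsilon_j)\subset G_j$. This proves the claim for $j+1$. Hence $x_0\in G_m\subset G_N$.
\end{proof}

\subsection{Rigidity across scales}

Now let $n\ge1$. For $0<r\le1$ choose $\varphi_z\in C_c^\infty(B(z,2r))$, $z\in Z_r$, with $\sum_z\varphi_z=1$ on $\Omega$ and $|\nabla^i\varphi_z|\le Cr^{-i}$ for $i\le2$. For any $v\in L^p(\Omega;\R^n)$ and any affine maps $P_z$, the field $w=\sum_z\varphi_zP_z$ satisfies
\begin{equation}\label{eq:glue}
\sum_{z\in Z_r}\sum_{i=0}^2r^{ip}\|\nabla^i(w-P_z)\|^p_{L^p(\Omega_{z,r})}\le C\sum_{z\in Z_r}\|v-P_z\|^p_{L^p(\Omega_{z,3r})}.
\end{equation}
Indeed, on $\Omega_{z,r}$ we have $w-P_z=\sum_{z'}\varphi_{z'}(P_{z'}-P_z)$, with boundedly many nonzero terms. For each such term, $\Omega_{z,3r}\cap\Omega_{z',3r}$ contains a ball of radius $\kappa r$ by \eqref{eq:cork}. The $L^p$ norm of the affine map $P_{z'}-P_z$ on that ball controls the $L^p(B(z,r))$ norms of $P_{z'}-P_z$ and of $r\nabla(P_{z'}-P_z)$.

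The sets $\Omega_{z,r}$ cover $\Omega$. So for $n\ge2$ and $r\le\ell$, Proposition \ref{prop:local} gives for each $u$ a smooth field $w_r$ with
\begin{equation}\label{eq:linglue}
\|u-w_r\|_p^p+r^p\|e(w_r)\|_p^p\le C\cL_r(u).
\end{equation}

For the nonlinear problem, fix $v\in L^p(\Omega;\R^n)$ and a nearest $\psi\in\sR$. For $0<r\le1$ set
\begin{gather*}
J_r(w;G)=\int_G\Big(|v-w|^p+r^p\dist^p(\nabla w,\rO(n))+r^{2p}|\nabla^2w|^p\Big)\,dx,\\
\beta(r)=\inf_{w\in W^{2,p}(\Omega;\R^n)}J_r(w;\Omega).
\end{gather*}
The function $\beta$ is nondecreasing, and $\beta(0^+)=0$ because $W^{2,p}$ is dense in $L^p$. By \eqref{eq:glue},
\begin{equation}\label{eq:betaloc}
\beta(r)\le C\sum_{z\in Z_r}\min_{\psi'\in\sR}\|v-\psi'\|^p_{L^p(\Omega_{z,3r})}.
\end{equation}
Under \eqref{K} it follows that
\begin{equation}\label{eq:betaE}
\int_{(0,\ell]}\beta\,d\nu\le C\cE_\nu(v).
\end{equation}
For $n\ge2$, Proposition \ref{prop:local} gives the pointwise bound $\beta(r)\le C\cE_r(v)$ on $(0,\ell]$. For $n=1$, apply Lemma \ref{lem:kohn} with $\eta=0$ on the intervals $\Omega_{z,3r}$, where $r=s/6$. This gives $\int_0^s\beta\,dr\le6^{2p}s\,\beta(s/6)\le C\int_0^s\cE_r(v)\,dr$ for $s\le1$, and a nonincreasing density is a superposition of the functions $\one_{(0,s)}$.

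The sets $\rO_+$ and $\rO_-$ are at distance $2$. Fix a smooth Lipschitz function $\chi:\R^{n\times n}\to[-1,1]$ equal to $\pm1$ within distance $\frac12$ of $\rO_\pm$. Then
\begin{equation}\label{eq:wells}
\dist^p(X,\rO_\pm)\le C\dist^p(X,\rO(n))+C\one_{\{\chi(X)=\mp1\}} .
\end{equation}

\begin{lemma}\label{lem:growth}
For $0<r\le R\le1$ we have $\beta(R)\le C(R/r)^{p+1}\beta(r)$ and $\|v-\psi\|_p^p\le Cr^{-p-1}\beta(r)$.
\end{lemma}

\begin{proof}
Let $w\in W^{2,p}(\Omega;\R^n)$, $U=U_{z,R}$ and $J=J_r(w;U)$. We claim that
\begin{equation}\label{eq:claim}
\min_{Q\in\rO(n)}\|\nabla w-Q\|^p_{L^p(U)}\le CRr^{-p-1}J .
\end{equation}
For $p=1$, apply \eqref{eq:P} to $\nabla w$ and project the resulting constant onto $\rO(n)$. For $p>1$, observe that
\[
|\nabla(\chi(\nabla w))|\le C|\nabla^2w|\,\one_{\{\dist(\nabla w,\rO(n))\ge1/2\}}\le\frac Cr\Big(r^p|\nabla^2w|^p+\dist^p(\nabla w,\rO(n))\Big).
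\]
By \eqref{eq:P} with $q=1$, the function $\chi(\nabla w)$ is within $CRr^{-p-1}J$ of a constant in $L^1(U)$. So one of the two sets $\{x\in U:\chi(\nabla w)=\mp1\}$ has measure at most $CRr^{-p-1}J$. Now \eqref{eq:wells} and \eqref{eq:FJM} give \eqref{eq:claim}.

From \eqref{eq:claim} and \eqref{eq:P} we get $\min_{\psi'\in\sR}\|v-\psi'\|^p_{L^p(U)}\le C(R/r)^{p+1}J$. Summing over $z\in Z_R$, using \eqref{eq:betaloc} and minimizing over $w$ gives the first assertion. The case $R=1$, $U=\Omega$ gives the second.
\end{proof}

In the next lemma it is essential that the $p$-th powers are summed. Minkowski's inequality would only give the $p$-th power of a sum of norms.

\begin{lemma}\label{lem:sum}
Let $r_j=2^{-j}$ for $j\ge0$. For $0<r\le1$,
\[
\cA_r(v-\psi)\le Cr^p\sum_{j:\,r_j\ge r}r_j^{-p}\beta(r_j).
\]
\end{lemma}

\begin{proof}
We may assume $v\notin\sR$, so that $\beta>0$ by Lemma \ref{lem:growth}. Denote the sum by $\Theta$ and its last index by $N$. Choose $w_j$ with $J_{r_j}(w_j;\Omega)\le C\beta(r_j)$. By Lemma \ref{lem:growth} we may take $w_0=\psi$. By \eqref{eq:interp},
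\begin{equation}\label{eq:steps}
\sum_{j<N}\|\nabla w_{j+1}-\nabla w_j\|_p^p+\sum_{j\le N}\|\dist(\nabla w_j,\rO(n))\|_p^p\le C\Theta .
\end{equation}
We claim that $\|\nabla w_N-\nabla\psi\|_p^p\le C\Theta$. For $p=1$ this is the triangle inequality.

Let $p>1$, and say $\nabla\psi\in\rO_+$. If $\chi(\nabla w_N(x))=-1$, there is $j<N$ such that $\nabla w_j(x)$ is within $\frac14$ of $\rO_+$ and $\nabla w_{j+1}(x)$ is not. Then either $\dist(\nabla w_{j+1}(x),\rO(n))\ge\frac14$ or $|\nabla w_{j+1}(x)-\nabla w_j(x)|\ge1$. By \eqref{eq:steps} and Chebyshev's inequality, such points $x$ form a set of measure at most $C\Theta$. Hence \eqref{eq:wells}, \eqref{eq:FJM} and \eqref{eq:P} give $\psi'\in\sR$ with $\|w_N-\psi'\|^p_{W^{1,p}(\Omega)}\le C\Theta$. Since $\psi$ is nearest to $v$,
\[
\|\psi-\psi'\|_p\le2\|v-\psi'\|_p\le C\Theta^{1/p}.
\]
As $\psi-\psi'$ is affine, the claim follows.

Finally, by \eqref{eq:diff} and $r_N<2r$,
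\[
\cA_r(v-\psi)\le C\|v-w_N\|_p^p+Cr^p\|\nabla w_N-\nabla\psi\|_p^p\le Cr^p\Theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Lemma \ref{lem:growth} and \eqref{eq:betaE} give \eqref{eq:poinc}.

For $0\le s\le1$ define $\phi(s)=\inf_{0<r\le1}(1+sr^{-p-1})\beta(r)$. This function is concave and nondecreasing, and $\phi(0^+)=0$. Monotonicity of $\beta$ and Lemma \ref{lem:growth} give $c\beta(r)\le\phi(r^{p+1})\le2\beta(r)$. The left derivative of $\phi$ at $s$ is the mass of $[s,1]$ under a nonnegative measure. Integrating and changing variables, we find a measure $m\ge0$ on $(0,1]$ with
\begin{equation}\label{eq:rep}
c\beta(r)\le\int\min\{r,t\}^{p+1}\,dm(t)\le2\beta(r),\qquad0<r\le1 .
\end{equation}
Summing geometric series shows that $r^p\sum_{r_j\ge r}r_j^{-p}\min\{r_j,t\}^{p+1}\le Ct\min\{r,t\}^p$. Thus Lemma \ref{lem:sum} yields
\[
\cA_r(v-\psi)\le C\int t\min\{r,t\}^p\,dm(t).
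\]
Integrating against $\nu$,
\begin{equation}\label{eq:almost}
\cA_\nu(v-\psi)\le C\int t\,\Phi_p(t)\,dm(t)\le CK(\nu)\int\Phi_{p+1}(t)\,dm(t).
\end{equation}
To remove the long bonds, use $tr\le\min\{r,t\}$:
\[
\int_{(\ell,1)}\min\{r,t\}^{p+1}\,d\nu\le\ell^{-p-1}\int(tr)^{p+1}\,d\nu\le CT(\nu)\int_{(0,\ell]}\min\{r,t\}^{p+1}\,d\nu .
\]
With \eqref{eq:rep} and \eqref{eq:betaE} this gives $\int\Phi_{p+1}\,dm\le CT(\nu)\int_{(0,\ell]}\beta\,d\nu\le CT(\nu)\cE_\nu(v)$. Substituting into \eqref{eq:almost} proves \eqref{eq:upper}.
\end{proof}

\section{Linearization without a compact embedding}\label{sec:lin}

We prove Theorem \ref{thm:lin}. Here $p=2$, and constants may depend on all the data except $\eps$. Let $\Pi=\rho(x-y)\,dx\,dy$ on $\Omega\times\Omega$.

\subsection{The upper bound}

Let $u\in\cS_0$ and $h\le\ell$. In the construction of $w_h$ in \eqref{eq:linglue}, replace $P_z\in\sX$ by $0$ whenever $B(z,2h)$ meets $\omega$. For such $z$, the field $u$ vanishes on a ball of radius $ch$ in $\Omega_{z,3h}$, so $\|P_z\|_{L^2(\Omega_{z,3h})}\le C\|u-P_z\|_{L^2(\Omega_{z,3h})}$. Thus \eqref{eq:linglue} still holds, and now $w_h=0$ on $\omega$. Continuity of translations gives $\cL_h(u)\to0$, so $w_h\to u$ in $L^2$.

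By \eqref{eq:Korn} and \eqref{eq:diff}, $\cL_r(w)\le C\min\{\|w\|_2^2,r^2\|e(w)\|_2^2\}$. Splitting $u=(u-w_r)+w_r$, we get $\cL_h(u)\le C(1+h^2/r^2)\cL_r(u)$ for $r,h\le\ell$. Consequently,
\begin{align*}
\cL_r(u-w_h)&\le C\cL_h(u)\le C\cL_r(u)&&\text{for }h\le r\le\ell,\\
\cL_r(w_h)&\le C(r/h)^2\cL_h(u)\le C\cL_r(u)&&\text{for }r\le h .
\end{align*}
Since $\nu((\ell,1))<\infty$, dominated convergence gives $\cL_\nu(u-w_h)\to0$.

After adding $g$, we see that $\inf_{\cS_g}\cF$ is approached by Lipschitz fields. For these, $\cF_\eps\to\cF$ by Taylor expansion. Hence
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0^+}m_\eps\le\inf_{\cS_g}\cF .
\end{equation}

\subsection{Convergence of strains and energies}

For any $u_\eps\in\cS_g$ put $s_\eps=\eps^{-1}d[\id+\eps u_\eps]$. By \eqref{eq:poinc} there is $\psi_\eps\in\sR$ with $\|\id+\eps u_\eps-\psi_\eps\|_2\le C\eps\|s_\eps\|_{L^2(\Pi)}$. Restricting to $\omega$ bounds the affine map $\id-\psi_\eps$ by $C\eps(1+\|s_\eps\|_{L^2(\Pi)})$. Therefore
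\[
\|u_\eps\|_2\le C(1+\|s_\eps\|_{L^2(\Pi)}),\qquad c_0\|s_\eps\|^2_{L^2(\Pi)}\le\cF_\eps(u_\eps)+\|f\|_2\|u_\eps\|_2 .
\]
So $m_\eps$ is bounded below, and for almost minimizers both norms are bounded. Along a subsequence, $u_\eps\rightharpoonup u_0$ in $L^2(\Omega)$ and $s_\eps\rightharpoonup s$ in $L^2(\Pi)$. The inequality
\[
0\le s_\eps-l[u_\eps]\le\frac{\eps\,|u_\eps(y)-u_\eps(x)|^2}{2|y-x|}
\]
shows that
\begin{equation}\label{eq:L1}
s_\eps-l[u_\eps]\to0\quad\text{in }L^1(\{|x-y|>\delta\},\Pi)\quad\text{for every }\delta>0 .
\end{equation}
Hence $s=l[u_0]$, and $u_0\in\cS_g$ by Theorem \ref{thm:korn}.

Let $s_\eps'=s_\eps\one_{\{|s_\eps|\le\eps^{-1/2}|x-y|\}}$. The part of $\{s_\eps\ne s'_\eps\}$ where $|x-y|>\delta$ has $\Pi$-measure at most $C\eps/\delta^2$, so $s_\eps'\rightharpoonup s$ as well. With norms in $L^2(\Pi)$, the hypotheses on $W$ give
\begin{align*}
\cF_\eps(u_\eps)&\ge\frac\mu2\|s'_\eps\|^2+c_0\|s_\eps-s'_\eps\|^2-\int_\Omega f\cdot u_0\,dx+o(1)\\
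&=\cF(u_0)+\frac\mu2\|s'_\eps-s\|^2+c_0\|s_\eps-s'_\eps\|^2+o(1).
\end{align*}
Comparing with \eqref{eq:limsup}, we find that $u_0$ minimizes $\cF$, that $m_\eps\to\cF(u_0)$, and that $s_\eps\to s$ strongly in $L^2(\Pi)$.

By strict convexity, two minimizers have the same strain $l[\cdot]$. By Theorem \ref{thm:korn} they differ by an element of $\sX$, which must vanish on $\omega$. The minimizer is therefore unique, and no subsequence is needed.

\subsection{Strong convergence of displacements}

Choose $\delta>0$ so that $\rho_0=\min\{\rho,1\}\one_{\{\delta<|z|\le\ell\}}$ is not zero a.e. Let $x\in\Omega$ and $r\le\ell\le\frac1{10}$. On a uniform curve from $x$ to a point at distance more than $\frac13$, the first point at distance $r$ from $x$ is the center of a ball of radius $r/\Lambda$ in $\Omega$. Thus $\sigma\{\theta:x+r\theta\in\Omega\}\ge c$.

Rescaling \eqref{eq:tri} and \eqref{eq:tri2} and integrating in $r$, we obtain
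\[
|u_\eps(x)|\le C\int_\Omega\rho_0(x-y)\big(|s_\eps(x,y)|+|u_\eps(y)|\big)\,dy .
\]
The first term on the right converges in $L^2(\Omega)$ and the second is uniformly bounded. So $|u_\eps|^2$ is equi-integrable. Next, with $\theta=(y-x)/|y-x|$,
\[
\Big(\int_\Omega\rho_0(x-y)\,\theta\otimes\theta\,dy\Big)u_\eps(x)=\int_\Omega\rho_0(x-y)\big(\theta\cdot u_\eps(y)-l[u_\eps](x,y)\big)\theta\,dy .
\]
By \eqref{eq:tri}, the matrix on the left is positive definite uniformly in $x$. The right side converges in $L^1(\Omega)$. Indeed, its first part is a compact operator applied to $u_\eps$, and its second part converges by \eqref{eq:L1} and the strong convergence of $s_\eps$. Hence $u_\eps\to u_0$ in $L^1$, and in $L^2$ by Vitali's theorem. This proves Theorem \ref{thm:lin}.\qed

\section{Sharpness and further discussion}\label{sec:further}

\subsection{Folds and lower bounds}

We always have $\CGR(\nu)\ge1$, because $\cE_\nu(v)\le\cA_\nu(v-\psi)$ for every $\psi\in\sR$ and $0<\cE_\nu(2\,\id)<\infty$.

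Choose coordinates with $0\in\partial\Omega$ and $\Omega\subset\{x_1>0\}$. Let $t_0=\kappa/4$ and fix a ball $B(y_0,4t_0)\subset\Omega$. Then $B(y_0,2t_0)\subset\{x_1>2t_0\}$. Directly from the definition of $k$,
\begin{equation}\label{eq:kt0}
k(t)\le t_0^{-p-1}k(t_0)\qquad\text{for }t_0\le t\le1 .
\end{equation}

We fold over a cap of $\Omega$ of depth about $t$. The fold is slightly conical, which limits the width of the cap when the boundary is rough.

\begin{lemma}\label{lem:fold}
Let $0<t\le t_0$ and $0\le\epsilon\le1/k(t)$. Put
\[
\zeta(x)=x_1+\epsilon|x|,\qquad V(s)=|\{x\in\Omega:\zeta(x)<s\}|,\qquad\lambda=2+\log\frac{V(2t)}{V(t/2)} .
\]
Then $\CGR(\nu)\ge c\,k(t)/\lambda$.
\end{lemma}

\begin{proof}
Since $\CGR\ge1$, we may assume $k(t)\ge32\lambda/\kappa$. In particular $\epsilon\le\frac12$. The function $\zeta$ is $2$-Lipschitz, and $V$ is continuous and positive on $(0,\infty)$.

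\emph{Step 1: the depth.} Let $s_*$ minimize $\log V(s)-\lambda s/t$ over $[t/2,2t]$. This function is at least $\log V(t/2)-\lambda$ on $[t/2,t]$ and is smaller than that at $2t$. So $s_*>t$. With $V_*=V(s_*)$, minimality gives $V(s_*-r)\ge e^{-\lambda r/t}V_*$ for $0\le r\le t/2$. Since $\lambda\ge2$, it follows that
\begin{equation}\label{eq:slab}
V_*-V(s_*-r)\le\lambda rV_*/t\qquad\text{for all }r\ge0 .
\end{equation}
Define
\[
v(x)=x+2(s_*-\zeta(x))_+e_1,\qquad H=\{x\in\Omega:\zeta(x)<s_*\}.
\]
Outside $H$ we have $v=\id$. On $H$ we have $v(x)=Rx+2s_*e_1-2\epsilon|x|e_1$, where $R=I-2e_1\otimes e_1$.

\emph{Step 2: the energy.} Every bond of length $r$ has $|d[v]|\le4\min\{r,t\}$. If neither end is in $H$, then $d[v]=0$. If both are, then $|d[v]|\le2\epsilon r$. If exactly one end $x$ is in $H$, then $s_*-2r\le\zeta(x)<s_*$. By \eqref{eq:slab},
\[
\cE_r(v)\le CV_*\big(\epsilon^pr^p+\lambda r^{p+1}/t\big)\quad(r\le t),\qquad\cE_r(v)\le CV_*t^p\quad(r>t).
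\]
Since $\epsilon^p\Phi_p(t)\le\Phi_p(t)/k(t)=\Phi_{p+1}(t)/t$, we obtain
\begin{equation}\label{eq:foldE}
\cE_\nu(v)\le C\lambda V_*\Phi_{p+1}(t)/t .
\end{equation}

\emph{Step 3: the distance to $\sR$.} Let $\delta=t/(8\lambda)$. By \eqref{eq:slab}, the set $\{x\in\Omega:\zeta(x)<s_*-4\delta\}$ has measure at least $V_*/2$. It therefore contains at least $cV_*\delta^{-n}$ points $z$ that are $2\delta$-separated. The sets $\Omega_{z,\delta}$ are disjoint subsets of $H$, and each contains a ball of radius $\kappa\delta$. Hence, with $\delta'=\kappa\delta/2$, the set of $x$ with $B(x,\delta')\subset H$ has measure at least $cV_*$.

The ball $B(y_0,t_0)$ also has measure at least $cV_*$, and $v=\id$ on $B(y_0,2t_0)$. So for $r<\delta'$ and any $\psi(x)=Qx+b$,
\begin{align*}
\cA_r(v-\psi)&\ge cV_*r^p\int\Big(|(I-Q)\theta|^p+\big(|(R-Q)\theta|-2\epsilon\big)_+^p\Big)\,d\sigma\\
&\ge cV_*r^p\int(2|\theta_1|-1)_+^p\,d\sigma\ge cV_*r^p .
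\end{align*}
Moreover,
\[
\int_{(0,\delta')}r^p\,d\nu\ge\Phi_p(t)-\frac{\Phi_{p+1}(t)}{\delta'}=\Phi_p(t)\Big(1-\frac{16\lambda}{\kappa\,k(t)}\Big)\ge\frac12\Phi_p(t).
\]
Thus $\inf_{\psi\in\sR}\cA_\nu(v-\psi)\ge cV_*\Phi_p(t)$. Comparing with \eqref{eq:foldE} finishes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
(ii) Taking $\epsilon=0$ and $t=t_0$ in Lemma \ref{lem:fold} and using \eqref{eq:kt0} gives $\CGR\ge c\,k(1)$. Next take any $t\le t_0$ and $\epsilon=1/k(t)$. Then
\[
\Omega_{0,t/4}\subset\{\zeta<t/2\},\qquad\Omega\cap\{\zeta<2t\}\subset B_{2t/\epsilon}.
\]
By \eqref{eq:cork}, $\lambda\le C(1+\log k(t))$, so $\CGR\ge c\,k(t)/(1+\log k(t))$. The function $k\mapsto k/(1+\log k)$ increases to infinity on $[1,\infty)$. Take the supremum over $t\le t_0$ and use \eqref{eq:kt0}.

(iii) Take $\epsilon=0$. It suffices to choose the coordinates so that $V(2t)/V(t/2)$ is bounded. If $\Omega$ is convex, dilation about $0$ bounds this ratio by $4^n$. If $\Omega$ is $C^{1,1}$, put the origin at a point of $\overline\Omega$ farthest from $y_0$. Then $\Omega$ lies between two balls tangent at $0$, and $V(s)\asymp s^{(n+1)/2}$. If $\Omega$ is polyhedral, let $\{x_1=0\}$ touch its convex hull at a single vertex. Then $V(s)\asymp s^n$.

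By (i) and (ii), $\CGR(\nu)<\infty$ exactly when $K=K(\nu)<\infty$. If \eqref{eq:cond} holds, then $t\Phi_p(t)\le C_\nu t^{p+1}\nu([t,1))\le C_\nu\Phi_{p+1}(t)$ for small $t$. As $k$ is continuous on $(0,1]$, we get $K<\infty$. Conversely, suppose $K<\infty$ and put $s=t/(2K)$. Then
\[
t\Phi_p(t)\le K\Phi_{p+1}(t)\le Ks\,\Phi_p(t)+Kt^{p+1}\nu([s,1)).
\]
Absorbing the first term gives $\int_{(0,s)}r^p\,d\nu\le\Phi_p(t)\le(2K)^{p+1}s^p\nu([s,1))$, which is \eqref{eq:cond}.
\end{proof}

\subsection{Examples and counterexamples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In each case $T(\nu)\le C$. By Theorem \ref{thm:main} it suffices to show that $K(\nu)=k(1)$ and to compute this number. Bonds with $r\ge t$ contribute equally to $t\Phi_p(t)$ and $\Phi_{p+1}(t)$. So in (a) and (b),
\[
k(t)\le t\int_{(0,t)}r^p\,d\nu\Big/\int_{(0,t)}r^{p+1}\,d\nu,
\]
with equality at $t=1$. The right side equals $1+\frac1{p(1-s)}$ in (a) and $\frac{n+p+1}{n+p}\max\{1,t/\delta\}$ in (b). In (c) we have $k(t)=\max\{1,t/\delta\}$.
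\end{proof}

The kernels of \cite{Scott} and \cite{HM} satisfy $\int_{B_t}|z|^p\rho\,dz\le C_\rho t^{n+p}\rho(t)$ for small $t$. In \cite{HM} this is a hypothesis, and in \cite{Scott} it follows by summing over dyadic annuli. Quasi-monotonicity gives $t^{n+p+1}\rho(t)\le C_\rho\Phi_{p+1}(t)$. Hence $K<\infty$, and Theorem \ref{thm:main} contains both results.

Condition \eqref{eq:cond} also holds for every finite measure satisfying \eqref{K}, since the numerator is at most $t^p\nu((0,t))$. This includes all integrable radial kernels that charge $B_\ell$, such as kernels supported on a thin annulus. It holds as well for the nonincreasing, nonintegrable kernel
\[
\rho=\sum_{j\ge1}(j!)^n\one_{B_{1/j!}},
\]
for which the numerator is at most $Ct^p$. Here $\rho(r/2)/\rho(r)$ is unbounded as $r\to0$, so neither earlier theorem applies.

For the counterexample of \cite{Scott}, namely $\rho(z)=|z|^{-n-p}(1-\log|z|)^{-\gamma}$ with $\gamma>1$, the quotient in \eqref{eq:cond} has order $|\log t|$. Thus rigidity fails for this kernel on every bounded uniform domain. By Theorems \ref{thm:korn} and \ref{thm:lin}, Korn's inequality for $p>1$ and the convergence of minimizers for $p=2$ nevertheless hold for it when $n\ge2$.

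\subsection{The nonlocal Korn inequality}

\begin{proof}[Proof of Theorem \ref{thm:korn}]
Let $r\le\ell$ and take $w_r$ from \eqref{eq:linglue}. By \eqref{eq:Korn} and \eqref{eq:P} there is $a_r\in\sX$ with $\|w_r-a_r\|^p_{W^{1,p}(\Omega)}\le Cr^{-p}\cL_r(u)$. Since $a$ is nearest to $u$, we have $\|a-a_r\|_p\le2\|u-a_r\|_p$, so the same bound holds with $a$ in place of $a_r$. Writing $u-a=(u-w_r)+(w_r-a)$ and using \eqref{eq:diff}, we get
\[
r^p\|u-a\|_p^p+\cA_r(u-a)\le C\cL_r(u),\qquad0<r\le\ell .
\]
Integrate this against $\nu$. For $r>\ell$ the left side is at most $C\|u-a\|_p^p$, and
\[
\nu((\ell,1))\,\|u-a\|_p^p\le CT(\nu)\int_{(0,\ell]}r^p\,d\nu\ \|u-a\|_p^p\le CT(\nu)\cL_\nu(u).\qedhere
\]
\end{proof}

\end{document}
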